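# Rigid modules and all Schur roots for Geiss–Leclerc–Schröer algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiss, Leclerc and Schröer proved that the indecomposable rigid locally free modules over $H(C,D,\Omega)$ are parametrized by the real Schur roots. We strengthen this in two directions, for arbitrary $(C,D,\Omega)$. First, over any field, every rigid module is locally free, which answers their question in full. Second, we extend the parametrization to imaginary Schur roots. We determine the generic Ext dimensions, the canonical decomposition of every rank vector, the rays spanned by stable modules and, in characteristic zero, the generic endomorphism ring of every Schur root.

## 1. Introduction

Let $C=(c_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix with symmetrizer $D=\operatorname{diag}(c_i)$. Let $\Omega$ be an acyclic orientation, with $I$ ordered so that $(i,j)\in\Omega$ implies $i<j$. Let $H=H_F(C,D,\Omega)$ be the algebra of [GLS1] over a field $F$; its definition is recalled in §3.

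All $H$-modules are finite-dimensional. A module $M$ is *rigid* if $\operatorname{Ext}^1_H(M,M)=0$. It is *locally free of rank* $a\in\mathbb N^I$ if each $M_i$ is free of rank $a_i$ over $F[\varepsilon_i]/(\varepsilon_i^{c_i})$. The locally free modules of rank $a$ are parametrized by an affine space, and *general* refers to a dense open subset of that space.

Put $R=F[[\epsilon]]$ and $K=F((\epsilon))$. The paper [GLS] constructs an $R$-order $\widehat H$ such that $\widehat H/\epsilon\widehat H=H$ and $\widetilde H=\widehat H\otimes_RK$ is hereditary.

### Previously known results

**Real Schur roots.** By [GLS, Theorem 1.1], rigid locally free $H$-modules correspond bijectively to rigid $\widetilde H$-modules, with rank vectors matching dimension vectors. By [GLS, Theorem 1.2]:

- (a) The indecomposable rigid locally free modules are parametrized by the real Schur roots.
- (b) Each is free over its endomorphism ring, which is a truncated polynomial ring.
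- (c) The left finite bricks are parametrized by the dual real Schur roots.

**Local freeness.** Whether all rigid modules are locally free is asked in [GLS, after Corollary 6.3]. Heng and Pfeifer [HP] prove this when all $c_i\in\{1,n\}$ and $F$ is algebraically closed and contains a primitive $n$-th root of unity. As reported in [HP], Pfeifer had earlier settled the case of pairwise coprime $c_i$ over algebraically closed fields of characteristic zero. The general case is left open in [HP].

**Imaginary roots.** The canonical decomposition of rank vectors is unchanged when $D$ is replaced by a multiple [GLS2]. Pfeifer [Pf] determined it for affine $C$ and minimal $D$ in characteristic zero, by folding Kac's decomposition. For $k$ times the minimal symmetrizer, he predicted that a general module whose rank is the primitive null root has endomorphism ring $F[\eta]/(\eta^k)$ and is free over it.

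Fei's recent preprint [Fe] compares lattices with their generic and special fibres from the viewpoint of Kac's theorem. I have seen only excerpts of it and do not use it.

### New results

**Theorem 1.** *Let $F$ be any field. For all $H$-modules $X,Y$,*
$$\dim\operatorname{Ext}^1_H(X,Y)\ge \dim\operatorname{Ext}^2_H(X,Y)=\dim\operatorname{Ext}^3_H(X,Y)=\cdots .$$
*If $\operatorname{Ext}^j_H(X,X)=0$ for a single $j\ge1$, then $X$ is locally free. In particular, "locally free" can be dropped from the hypotheses on $H$-modules in [GLS, Theorems 1.1 and 1.2].*

To state the other results, put $k_{ij}=\gcd(c_i,c_j)$ and $g_{ij}=\gcd(|c_{ij}|,|c_{ji}|)$. The *unfolded quiver* $\Gamma$ has vertices $(i,p)$, where $i\in I$ and $p\in\mathbb Z/c_i$. It has $g_{ij}$ arrows $(j,q)\to(i,p)$ whenever $(i,j)\in\Omega$ and $p\equiv q \pmod{k_{ij}}$.

Let $\sigma$ be the automorphism $(i,p)\mapsto(i,p+1)$, and identify $\mathbb N^I$ with the $\sigma$-invariant dimension vectors of $\Gamma$. The Euler form of $\Gamma$ restricts to
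$$\langle a,b\rangle=\sum_ic_ia_ib_i-\sum_{(i,j)\in\Omega}c_i|c_{ij}|\,a_jb_i .$$

For $a\in\mathbb N^I$, Kac's canonical decomposition of $a$ over $\Gamma$ is $\sigma$-stable. It is therefore a union of $\sigma$-orbits of dimension vectors, possibly with repetitions. Call $a$ a **Schur root** if this decomposition is a single orbit $d_1,\dots,d_m$, occurring once, and write $m(a)=m$. We show in §5 that the Schur roots with $\langle a,a\rangle>0$ are exactly the real Schur roots of [GLS].

Let $\operatorname{ext}_H(a,b)$ be the minimum of $\dim\operatorname{Ext}^1_H(M,N)$ over locally free $M,N$ of ranks $a,b$. Define $\hom_H$, $\operatorname{ext}_\Gamma$, $\hom_\Gamma$ and $\operatorname{ext}_{\widetilde H}$ in the same way, using $K$-dimensions for the last.

**Theorem 2.** *Let $F$ be algebraically closed. For all $a,b\in\mathbb N^I$,*
$$\operatorname{ext}_H(a,b)=\operatorname{ext}_{\widetilde H}(a,b)=\operatorname{ext}_\Gamma(a,b).$$
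*This number is the maximum of $-\langle u,b\rangle$ over all $u\in\mathbb N^I$ with $u\le a$ and $\operatorname{ext}_H(u,a-u)=0$.*

**Theorem 3.** *Let $F$ be algebraically closed.*

- **(a)** *Let $a^1,\dots,a^s$ be the sums of the orbits in the canonical decomposition of $a\in\mathbb N^I$ over $\Gamma$. A general locally free $H$-module of rank $a$ is a direct sum of indecomposables of ranks $a^1,\dots,a^s$. In particular, it is indecomposable if and only if $a$ is a Schur root.*
- **(b)** *Suppose $\operatorname{char}F=0$. Let $a$ be a Schur root and $m=m(a)$. A general locally free module $M$ of rank $a$ has $\operatorname{End}_H(M)\cong F[\eta]/(\eta^m)$ and is free over this ring. The module $M/\eta M$ is a brick of dimension vector $Da/m$.*
- **(c)** *A ray in $\mathbb Q^I$ contains the dimension vector of an $H$-module that is stable for some weight if and only if it contains $Da$ for some Schur root $a$.*

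Theorem 3 extends the three parts of [GLS, Theorem 1.2] to imaginary roots, the third at the level of rays. Part (a) extends Pfeifer's folding theorem to all types and characteristics. Part (b) confirms his prediction above: in that case $\Gamma$ consists of $k$ copies of an affine quiver, so $m=k$. I do not prove (b) for imaginary roots in positive characteristic.

**Sources of the methods.** Theorem 1 uses Eisenbud's operator [Ei] and Buchweitz's Herbrand difference [Bu], following Dao's use of Hochster's theta invariant over commutative hypersurfaces [Da]. Lemmas 4.1 and 4.2 adapt arguments of Schofield [Sc] and Crawley-Boevey [CB] for quivers. Passing from a submodule of the special fibre to a sublattice is Langton's elementary modification [La].

## 2. Proof of Theorem 1

We use two results from [GLS, Propositions 3.2, 4.1 and 4.3].

- The ring $\widehat H$ is Noetherian of global dimension at most $2$, and $\epsilon$ is a central non-zero-divisor.
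- An $H$-module is locally free if and only if it has finite projective dimension, if and only if it has injective dimension at most $1$.

Let $P_\bullet$ be a projective resolution of $X$ over $\widehat H$ of length at most $2$. Then $\bar P=P_\bullet/\epsilon P_\bullet$ is a complex of projective $H$-modules with homology $\operatorname{Tor}^{\widehat H}_*(H,X)$. Since $\epsilon X=0$, this homology is $X$ in degrees $0$ and $1$, and zero elsewhere. So there is a triangle
$$X[1]\longrightarrow\bar P\longrightarrow X\xrightarrow{\ \chi\ }X[2]$$
in $D^b(H)$. It gives exact sequences
$$\operatorname{Hom}(\bar P,Y[j+1])\to\operatorname{Ext}^j_H(X,Y)\xrightarrow{\chi^*}\operatorname{Ext}^{j+2}_H(X,Y)\to\operatorname{Hom}(\bar P,Y[j+2]).$$
We have $\operatorname{Hom}(\bar P,Y[j])=0$ for $j\ge3$. Hence $\chi^*$ is surjective for $j=1$ and bijective for $j\ge2$. It is natural in $Y$.

Put
$$h(Y)=\dim\operatorname{Ext}^2_H(X,Y)-\dim\operatorname{Ext}^3_H(X,Y).$$
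Given an exact sequence $0\to Y'\to Y\to Y''\to0$, let $Z^j$ be the kernel of $\operatorname{Ext}^j_H(X,Y')\to\operatorname{Ext}^j_H(X,Y)$. The long exact sequence gives
$$h(Y')-h(Y)+h(Y'')=\dim Z^2-\dim Z^4.$$
The right side vanishes by naturality of $\chi^*$. Thus $h$ is additive.

The locally free module $E_i=F[\varepsilon_i]/(\varepsilon_i^{c_i})$, concentrated at $i$, has injective dimension at most $1$, so $h(E_i)=0$. Its composition factors are $c_i$ copies of the simple module at $i$. Therefore $h$ vanishes on all simple modules, and hence on all modules. Together with the properties of $\chi^*$, this proves the first assertion.

If $\operatorname{Ext}^j_H(X,X)=0$ for some $j\ge1$, it follows that $\operatorname{Ext}^2_H(X,X)=0$. Then $\chi=0$, so $X$ is a direct summand of $\bar P$ in $D^b(H)$. Thus $X$ has finite projective dimension and is locally free. ∎

From now on $F$ is algebraically closed.

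## 3. Preliminaries

### 3.1. An integral model

For a commutative ring $A$ and $t\in A$, put
$$A_i=A[\varepsilon_i]/(\varepsilon_i^{c_i}-t),\qquad A_{ij}=A[w]/(w^{k_{ij}}-t).$$
Map $A_{ij}$ to $A_i$ and $A_j$ by $w\mapsto\varepsilon_i^{c_i/k_{ij}}$ and $w\mapsto\varepsilon_j^{c_j/k_{ij}}$. Set
$$S=\prod_iA_i,\qquad B=\bigoplus_{(i,j)\in\Omega}(A_i\otimes_{A_{ij}}A_j)^{g_{ij}},\qquad H(A,t)=T_S(B).$$
The $(i,j)$-summand $B_{ij}$ is free of rank $|c_{ij}|$ over $A_i$ and free of rank $|c_{ji}|$ over $A_j$.

The pairs $(F,0)$, $(R,\epsilon)$ and $(K,\epsilon)$ give $H$, $\widehat H$ and $\widetilde H$. If $A$ is an algebraically closed field of characteristic zero and $t\ne0$, then factoring the polynomials $\varepsilon_i^{c_i}-t$ identifies $H(A,t)$ with the path algebra $A\Gamma$.

Write $\otimes$ for $\otimes_S$, and put
$$P_a=\bigoplus_iA_i^{a_i},\qquad \operatorname{Rep}_a(A)=\operatorname{Hom}_S(B\otimes P_a,P_a),\qquad G_a(A)=\operatorname{Aut}_S(P_a).$$
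The group acts by $g\cdot x=gx(1\otimes g)^{-1}$. All these objects arise by base change from $(\mathbb Z[t],t)$. We omit $A$ from the notation when $(A,t)=(F,0)$.

For $x\in\operatorname{Rep}_a(A)$ and $y\in\operatorname{Rep}_b(A)$, the standard projective resolution shows that $\operatorname{Hom}(x,y)$ and $\operatorname{Ext}^1(x,y)$ are the kernel and cokernel of
$$d_{x,y}:\operatorname{Hom}_S(P_a,P_b)\to\operatorname{Hom}_S(B\otimes P_a,P_b),\qquad f\mapsto y(1\otimes f)-fx .$$
Consequently $\hom_H(a,b)-\operatorname{ext}_H(a,b)=\langle a,b\rangle$ and $\dim G_a-\dim\operatorname{Rep}_a=\langle a,a\rangle$. The tangent space to the orbit of $x$ is $\operatorname{im}d_{x,x}$, because the stabilizer is open in $\ker d_{x,x}$.

For an arbitrary $H$-module $X$, put $[X]=(\dim X_i/c_i)_i\in\mathbb Q^I$. Over $(F,0)$ the algebra $S$ is self-injective, and
$$\begin{aligned}\dim\operatorname{Hom}_S(X,P_b)-\dim\operatorname{Hom}_S(B\otimes X,P_b)&=\sum_ib_i\bigl(\dim X_i-\dim(B\otimes X)_i\bigr)\\&=\langle[X],b\rangle.\end{aligned}\tag{1}$$
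In particular, $\dim\operatorname{Hom}_H(X,N)\ge\langle[X],b\rangle$ for every locally free $N$ of rank $b$.

By the Smith normal form, $G_a\times G_b$ has finitely many orbits on $\operatorname{Hom}_S(P_a,P_b)$. Likewise $G_a$ has finitely many orbits on the $S$-submodules of $P_a$.

Over $R$, every $S$-submodule $L\subseteq P_a$ of finite colength has the form $gP_a$ with $g\in G_a(K)$. Writing $\operatorname{val}$ for the $\epsilon$-adic valuation, we have
$$\operatorname{val}(\det\nolimits_K g_i)=\dim_F(P_a/L)_i.\tag{2}$$
Such an $L$ is a submodule for $x\in\operatorname{Rep}_a(R)$ exactly when $g^{-1}\cdot x\in\operatorname{Rep}_a(R)$.

### 3.2. Weights and facts about quivers

A *weight* $\theta=(\theta_i)\in\mathbb Q^I$ is evaluated on finite-length modules and on dimension vectors of $\Gamma$ by
$$\theta(X)=\sum_i\theta_i\dim_FX_i,\qquad \theta(d)=\sum_{i,p}\theta_id_{(i,p)} .$$
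Thus weights are the $\sigma$-invariant rational linear forms, and $\theta(X)=\theta([X])$.

A module is *$\theta$-semistable* if $\theta$ vanishes on it and is nonpositive on its submodules. A nonzero semistable module is *$\theta$-stable* if $\theta$ is negative on its nonzero proper submodules. We call a dimension vector of $\Gamma$ (semi)stable if its general representation is.

Representations of $\Gamma$ are taken over an algebraically closed field of characteristic zero, whose choice does not matter. We use the following standard results. For (Q1) and (Q2) see also [DW].

- **(Q1)** [Ka, DW] A sum $\sum d_k$ is a canonical decomposition if and only if the general representation of each $d_k$ is a brick and $\operatorname{ext}_\Gamma(d_k,d_l)=0$ for $k\ne l$. Its distinct terms can be ordered so that $\hom_\Gamma(d_k,d_l)=0$ for $k<l$.
- **(Q2)** [Sc] A general representation of dimension $u+v$ has a subrepresentation of dimension $u$ if and only if $\operatorname{ext}_\Gamma(u,v)=0$. If the general representation of dimension $d$ is a brick, then it is stable for $\langle d,-\rangle-\langle-,d\rangle$.
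- **(Q3)** [Ki] Let $a\in\mathbb N^I$ be $\theta$-semistable. After replacing $\theta$ by a suitable positive multiple in $\mathbb Z^I$, there is a nonzero polynomial $\Phi$ on the representation space with
$$\Phi(g\cdot x)=\prod_i\det(g_i)^{-\theta_i}\,\Phi(x).\tag{3}$$
Here $g_i$ acts on the sum of the spaces at the vertices $(i,p)$.
- **(Q4)** [Re] For a given slope function, every representation has a unique Harder–Narasimhan filtration. Its type is constant on a dense open subset of the representation space.

For $a\in\mathbb N^I$ define the weight $\theta_a=\langle a,-\rangle-\langle-,a\rangle$.

**Lemma 3.1.** *Let $a$ be a Schur root with orbit $d_1,\dots,d_m$.*

1. *The endomorphism ring of a general representation of $\Gamma$ of dimension $a$ is a product of $m$ copies of the ground field.*
2. *Each $d_k$ is $\theta_a$-stable.*
3. *If $\langle a,a\rangle>0$, then $\langle a,a\rangle=m$ and the general representation is rigid. Otherwise $\hom_\Gamma(a,a)=0$.*
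4. *There are no nonzero $u,v\in\mathbb N^I$ with $a=u+v$ and $\operatorname{ext}_\Gamma(u,v)=\operatorname{ext}_\Gamma(v,u)=0$.*

*Proof.* Draw an arrow $k\to l$ when $k\ne l$ and $\hom_\Gamma(d_k,d_l)\ne0$. This graph is acyclic by (Q1), and $\sigma$ acts transitively on its vertices. So it has no arrows. This gives part 1, and also $\langle d_k,d_l\rangle=0$ for $k\ne l$.

Let $u$ be the dimension vector of a nonzero proper subrepresentation of a general representation of dimension $d_k$. For $l\ne k$, the vanishing of $\hom_\Gamma(d_l,d_k)$ gives $\langle d_l,u\rangle\le0$. The vanishing of $\operatorname{ext}_\Gamma(d_k,d_l)$ gives $\langle u,d_l\rangle\ge0$. With (Q2) we obtain $\theta_a(u)<0$. Since $\theta_a(d_k)=0$, part 2 follows.

We have $\langle a,a\rangle=m\langle d_1,d_1\rangle$. If this is positive, the general bricks of dimension $d_k$ are rigid, and so is their sum. Otherwise there is no dense orbit in dimension $d_k$. Two general representations of that dimension are then non-isomorphic and stable, so $\hom_\Gamma(d_k,d_k)=0$. This proves part 3.

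In the situation excluded by part 4, (Q1) would make the canonical decomposition of $a$ the union of those of $u$ and $v$. Both are $\sigma$-stable and nonempty, a contradiction. ∎

The next lemma is standard; compare [CBS].

**Lemma 3.2.**

1. *If $\operatorname{ext}_H(u,v)=0$, a general module of rank $u+v$ has a locally free submodule of rank $u$.*
2. *If $\operatorname{ext}_H(a^k,a^l)=0$ for all $k\ne l$, a general module of rank $\sum a^k$ is a direct sum of general modules of ranks $a^k$.*
3. *If direct sums of modules of ranks $u$ and $v$ are dense in $\operatorname{Rep}_{u+v}$, then $\operatorname{ext}_H(u,v)=\operatorname{ext}_H(v,u)=0$.*

*Proof.* Let $a$ be the total rank. Let $T\subseteq\operatorname{Rep}_a$ be the subspace of block triangular structures in part 1, and of block diagonal structures in parts 2 and 3. Consider the action map $G_a\times T\to\operatorname{Rep}_a$.

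At a block diagonal point, the cokernel of its differential is the sum of the Ext groups corresponding to the missing blocks. So the map is dominant in parts 1 and 2.

In part 3, the fibre through $(g,x\oplus y)$ contains the points $(g\alpha h^{-1},h\cdot(x\oplus y))$ with $\alpha\in\operatorname{Aut}(x\oplus y)$ and $h\in G_u\times G_v$. Its dimension is therefore at least
$$\dim G_u+\dim G_v+\hom_H(u,v)+\hom_H(v,u).$$
Dominance now gives $\hom_H(u,v)+\hom_H(v,u)\le\langle u,v\rangle+\langle v,u\rangle$. So both Ext dimensions vanish. ∎

## 4. Generic extensions

Kernels and images of maps between locally free modules need not be locally free, so Schofield's induction does not apply directly. We replace it by a scaling argument and a bound involving arbitrary submodules.

**Lemma 4.1.** *For $k\ge1$ we have $\hom_H(ka,kb)=k^2\hom_H(a,b)$.*

*Proof.* Taking direct sums gives $\le$. For $f\in\operatorname{Hom}_S(P_a,P_b)$ define the vector spaces
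$$\begin{aligned}T^0(f)&=\operatorname{End}_S(P_b)f+f\operatorname{End}_S(P_a),\\ T^1(f)&=\{d_{x',y'}f: x'\in\operatorname{Rep}_a,\ y'\in\operatorname{Rep}_b\}.\end{aligned}$$
The first is the tangent space to the orbit of $f$, since the stabilizer is open in the kernel of the differential of the orbit map. If $d_{x,y}f=0$, then for $\alpha\in\operatorname{End}_S(P_a)$ and $\beta\in\operatorname{End}_S(P_b)$,
$$d_{x,y}(\beta f-f\alpha)=d_{x',y'}f,\qquad\text{where }x'=d_{x,x}\alpha,\quad y'=d_{y,y}\beta.\tag{4}$$
In particular, $d_{x,y}$ then maps $T^0(f)$ into $T^1(f)$.

Let $W\subseteq\operatorname{Rep}_a\times\operatorname{Rep}_b$ be the open set on which $\dim\ker d_{x,y}$ takes its minimum $h=\hom_H(a,b)$. These kernels form a vector bundle $Z\to W$. The variety $Z$ is irreducible, and there are finitely many orbits of maps $f$. So on a dense open subset of $Z$, the map $f$ lies in a single orbit. Fix a point $(x,y,f)$ of this subset.

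Every tangent vector $(x',y',f')$ to $Z$ at this point satisfies
$$f'\in T^0(f),\qquad d_{x,y}f'+d_{x',y'}f=0.$$
Every pair $(x',y')$ occurs in some tangent vector, and $(0,0,f')$ is tangent whenever $f'\in\ker d_{x,y}$. Hence $d_{x,y}:T^0(f)\to T^1(f)$ is surjective, and its kernel is all of $\ker d_{x,y}$. Thus
$$h=\dim T^0(f)-\dim T^1(f).$$

Let $x_k,y_k,f_k$ be the $k$-fold direct sums. Then $T^j(f_k)=\operatorname{Mat}_k(T^j(f))$ for $j=0,1$, and $d_{x_k,y_k}$ acts entrywise. So it maps $T^0(f_k)$ onto $T^1(f_k)$. Consider the linear subspace
$$V=\{(x',y')\in\operatorname{Rep}_{ka}\times\operatorname{Rep}_{kb}:d_{x',y'}f_k=0\}.$$
The quotient by $V$ is $T^1(f_k)$. By (4), the tangent space to the orbit of $(x_k,y_k)\in V$ surjects onto this quotient. Therefore $(G_{ka}\times G_{kb})\cdot V$ is dense.

At every point of $V$, the map $d$ sends $T^0(f_k)$ into $T^1(f_k)$, so its kernel has dimension at least $k^2h$. This proves $\ge$. ∎

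**Lemma 4.2.** *Let $X$ be any $H$-module and let $N$ be general of rank $b$. Then*
$$\dim\operatorname{Hom}_H(X,N)\le\max_{U\subseteq X}\langle[X/U],b\rangle+(\dim X)^2,$$
*where $U$ runs over all submodules.*

*Proof.* Consider the variety of pairs $(y,f)$ with $y\in\operatorname{Rep}_b$ and $f\in\operatorname{Hom}_H(X,y)$. Its dimension is at least $\dim\operatorname{Rep}_b+\dim\operatorname{Hom}_H(X,N)$. Stratify it by the rank of $f$. Each stratum maps, by $f\mapsto\ker f$, to a Grassmannian of dimension at most $(\dim X)^2$.

Fix a kernel $U$, put $Y=X/U$, and let $x_Y$ be the structure map of $Y$. The fibre over $U$ consists of the pairs $(y,\iota)$ such that $\iota:Y\to P_b$ is an $S$-linear injection and $y(1\otimes\iota)=\iota x_Y$.

The map $1\otimes\iota$ is injective because $B$ is projective as a right $S$-module. Also $P_b$ is an injective $S$-module. So for each $\iota$, the solutions $y$ form an affine subspace of codimension $\dim\operatorname{Hom}_S(B\otimes Y,P_b)$. By (1), the fibre has dimension at most $\dim\operatorname{Rep}_b+\langle[Y],b\rangle$. ∎

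**Corollary 4.3.** *For every locally free module $M$ of rank $a$,*
$$\operatorname{ext}_H(a,b)\le\max_{U\subseteq M}\bigl(-\langle[U],b\rangle\bigr).$$

*Proof.* For $N$ general of rank $kb$, the two lemmas give
$$k^2\hom_H(a,b)\le\dim\operatorname{Hom}_H(M^k,N)\le k^2\max_U\langle a-[U],b\rangle+k(\dim M)^2 .$$
Divide by $k^2$, let $k\to\infty$, and subtract $\langle a,b\rangle$. ∎

**Lemma 4.4.** *Suppose $a\in\mathbb N^I$ is $\theta$-semistable for $\Gamma$. After positively rescaling $\theta$, there is a polynomial $\Phi$ on $\operatorname{Rep}_a(R)$, with coefficients in $R$, that satisfies the identity (3) and is nonzero modulo $\epsilon$. Moreover, a general locally free $H$-module of rank $a$ is $\theta$-semistable.*

*Proof.* Apply (Q3) to $H(\overline{\mathbb Q(t)},t)$. In this model $\det(g_i)$ is the determinant over the base ring, so (3) is a system of linear conditions on $\Phi$ defined over $\mathbb Z[t]$. We may therefore take $\Phi$ to have coefficients in $\mathbb Z[t]$.

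If $\operatorname{char}F=p>0$, divide $\Phi$ by the largest possible power of $p$. In any characteristic we then have a nonzero image over $F[t]$. Divide this image by the largest possible power of $t$, and put $t=\epsilon$. These operations preserve (3) and give the required polynomial.

Let $M\in\operatorname{Rep}_a$ be a point at which the reduction of $\Phi$ is nonzero. Lift it to $x\in\operatorname{Rep}_a(R)$, so that $\Phi(x)$ is a unit. The preimage of any submodule $U\subseteq M$ is a sublattice $gP_a$, and $g^{-1}\cdot x\in\operatorname{Rep}_a(R)$. By (2) and (3),
$$0\le\operatorname{val}\Phi(g^{-1}\cdot x)=\theta(M/U)=-\theta(U).$$
Hence $M$ is $\theta$-semistable. ∎

### Proof of Theorem 2

The entries of $d_{x,y}$ are polynomials in $x,y$ over $\mathbb Z[t]$. Ranks can only drop under specialization, and every point over $F$ lifts to $R$. Hence
$$\operatorname{ext}_\Gamma(a,b)\le\operatorname{ext}_{\widetilde H}(a,b)\le\operatorname{ext}_H(a,b).$$

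For the reverse inequality, put $\theta=-\langle-,b\rangle$. Use the slope $\mu(d)=\theta(d)/|d|$, where $|d|$ is the total dimension over $\Gamma$. Let $(e^1,\dots,e^r)$ be the general Harder–Narasimhan type in dimension $a$, with decreasing slopes. Twisting by $\sigma$ preserves the representation space and the slopes, so it preserves this type. Thus every $e^l$ lies in $\mathbb N^I$.

The vector $e^l$ is semistable for the weight $\theta-\mu(e^l)|\cdot|$. Lemma 4.4 gives a locally free $H$-module $M^l$ of rank $e^l$ all of whose submodules $U$ satisfy
$$\theta(U)\le\mu(e^l)\dim U\le\max(0,\theta(e^l)).$$
Let $u$ be the sum of the $e^l$ of positive slope. Every submodule of $M=\bigoplus M^l$ has a filtration whose factors are submodules of the respective $M^l$. So $\theta$ is at most $\theta(u)$ on all submodules of $M$. Corollary 4.3 gives
$$\operatorname{ext}_H(a,b)\le-\langle u,b\rangle .$$

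Now suppose that a general representation of $\Gamma$ of dimension $a$ has a subrepresentation of dimension $u'$. Restriction of extensions to this subrepresentation is surjective, so $-\langle u',b\rangle\le\operatorname{ext}_\Gamma(a,b)$. This applies to $u'=u$, and so the three Ext dimensions equal $-\langle u,b\rangle$. The description as a maximum follows from (Q2). ∎

Applying the result to the opposite orientation and dualizing representations of $\Gamma$ gives
$$\operatorname{ext}_\Gamma(a,b)=\max\{-\langle a,b-v\rangle: v\in\mathbb N^I,\ v\le b,\ \operatorname{ext}_\Gamma(v,b-v)=0\}.\tag{5}$$

## 5. Canonical decomposition and stable modules

### Proof of Theorem 3(a)

By (Q1), each $a^k$ is a Schur root and $\operatorname{ext}_\Gamma(a^k,a^l)=0$ for $k\ne l$. By Theorem 2 and Lemma 3.2(2), a general module of rank $a$ is a direct sum of general modules of ranks $a^k$.

Direct summands of locally free modules are locally free, and $a^k$ has only finitely many splittings $u+v$. By Lemma 3.1(4), Theorem 2 and Lemma 3.2(3), no nontrivial splitting gives a dense set of direct sums. So a general module of rank $a^k$ is indecomposable. ∎

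**Comparison with real Schur roots.** Neither notion of Schur root depends on $F$, so take $F=\mathbb C$. A rigid locally free module has an open orbit. Hence every real Schur root of [GLS] is a Schur root in our sense, with $\langle a,a\rangle>0$.

Conversely, let $a$ be a Schur root with $\langle a,a\rangle>0$. We have $\widetilde H\otimes_K\overline K\cong\overline K\Gamma$, and $K$-points are dense in the representation space. So Lemma 3.1(3) gives a rigid $\widetilde H$-module of dimension $a$. By [GLS, Theorem 1.1] there is a rigid $H$-module of rank $a$. It is indecomposable by Theorem 3(a), so $a$ is a real Schur root.

### Proof of Theorem 3(c)

Let $c=\operatorname{lcm}(c_i)$. We first prove the following.

**Claim.** *If an $H$-module $X$ is $\theta$-semistable, then $a=c[X]$ is $\theta$-semistable for $\Gamma$.*

Restricting to the support of $X$, we may assume that all $X_i\ne0$. The Euler form is nondegenerate, so after positive rescaling we can write $\theta=-\langle-,b\rangle$ with $b\in\mathbb Z^I$.

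We show that $b\ge0$. Otherwise let $j$ be minimal with $b_j<0$. Let $U$ be the submodule generated by a nonzero element of $X_j$ killed by $\varepsilon_j$. The number $\dim U_i-\dim(B\otimes U)_i$ is zero for $i>j$, equals $1$ for $i=j$, and is nonpositive for $i<j$. By (1), $\theta(U)>0$, a contradiction.

By Lemma 4.2 and semistability, a general $N$ of rank $kb$ satisfies $\dim\operatorname{Hom}_H(X,N)\le(\dim X)^2$. Let $v$ be as in (5). Then $\operatorname{ext}_H(kv,kb-kv)=0$ by Theorem 2 and taking direct sums. So $N$ has a locally free submodule $N'$ of rank $kv$. Therefore
$$k\langle[X],v\rangle\le\dim\operatorname{Hom}_H(X,N')\le(\dim X)^2$$
for all $k$, which gives $\langle a,v\rangle\le0$.

Since $\langle a,b\rangle=0$, formula (5) yields $\operatorname{ext}_\Gamma(a,b)=0$. Hence $\langle u,b\rangle\ge0$ for the dimension vector $u$ of every subrepresentation of a general representation of dimension $a$. This proves the claim.

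Now let $X$ be stable. It is then stable for all weights in a nonempty open subset of the hyperplane $\{\theta:\theta(a)=0\}$, where $a=c[X]$. By the claim, all these weights vanish on the orbit sums $a^k$ in the canonical decomposition of $a$. So the Schur roots $a^k$ are proportional to $[X]$. The dimension vector $D[X]$ thus lies on the ray through $Da^k$.

Conversely, let $a$ be a Schur root. By Lemma 3.1(2), its terms $d_k$ are $\theta$-stable for every weight $\theta$ near $\theta_a$ with $\theta(a)=0$. Choose such a $\theta$ that vanishes on no $u\in\frac1c\mathbb Z^I$ with $0\le u\le a$ other than the multiples of $a$. Lemma 4.4 gives a $\theta$-semistable $H$-module of rank $a$. It has a $\theta$-stable submodule $X$, and $[X]$ is proportional to $a$. ∎

## 6. Endomorphism rings

The key to the imaginary case is the following finiteness statement.

**Proposition 6.1.** *If $\hom_H(a,a)=0$, then a general module of rank $a$ has only finitely many submodules $U$ with $\theta_a(U)=0$.*

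*Proof.* There are finitely many $G_a$-orbits of $S$-submodules of $P_a$, so we may treat one orbit $G_aU$ with $\theta_a(U)=0$. Let $V\subseteq\operatorname{Rep}_a$ be the linear subspace of structures that preserve $U$. The variety of pairs $(x,U')$, with $U'\in G_aU$ preserved by $x$, has dimension $\dim G_aU+\dim V$. It therefore suffices to prove
$$\dim G_aU\le\operatorname{codim}V\quad\text{whenever $G_aV$ is dense.}$$

If $G_aV$ is dense, there are $x,y\in V$ with $\operatorname{Hom}_H(x,y)=0$. Lift them to $R$, and let $L=gP_a$ be the preimage of $U$. It is a submodule for both lifts. Working over $R$, consider the lattices
$$\begin{aligned}\Lambda^0&=\operatorname{End}_S(P_a),&\Lambda^0_L&=\operatorname{End}_S(L)=g\Lambda^0g^{-1},\\ \Lambda^1&=\operatorname{Rep}_a(R),&\Lambda^1_L&=\operatorname{Hom}_S(B\otimes L,L)=g\cdot\Lambda^1 .\end{aligned}$$
Let $\ell_j$ be the length of $\Lambda^j/(\Lambda^j\cap\Lambda_L^j)$. An element of $\Lambda^j$ preserves $L$ exactly when its reduction preserves $U$. So $\ell_0=\dim G_aU$ and $\ell_1=\operatorname{codim}V$.

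Conjugation by $g$ on $\Lambda^0\otimes_RK$ has determinant $1$. Put $w=a-[U]$. By (2), the determinant of $g$ on $\Lambda^1\otimes_RK$ has valuation
$$\sum_{(i,j)\in\Omega}c_i|c_{ij}|\,(a_jw_i-w_ja_i)=-\theta_a(w)=0 .$$
Hence $\ell_j$ is also the length of $\Lambda^j_L/(\Lambda^j\cap\Lambda^j_L)$, for $j=0,1$.

The map $d=d_{x,y}$ sends $\Lambda^0_L$ into $\Lambda^1_L$. It is injective on $\Lambda^0/\epsilon\Lambda^0$, so the preimage of $\Lambda^1$ in $\Lambda^0\otimes_RK$ is exactly $\Lambda^0$. Thus $d$ induces an injection
$$\Lambda^0_L/(\Lambda^0\cap\Lambda^0_L)\hookrightarrow\Lambda^1_L/(\Lambda^1\cap\Lambda^1_L),$$
and $\ell_0\le\ell_1$. ∎

### Proof of Theorem 3(b)

If $\langle a,a\rangle>0$, then $a$ is a real Schur root and $m=\langle a,a\rangle$. The assertions are then those of [GLS, Theorem 1.2(b) and §7.4].

So assume $\langle a,a\rangle\le0$. Lemma 3.1(3) and Theorem 2 give $\hom_H(a,a)=0$. Thus some $d_{x,y}$ over $R$ is split injective. It follows that the generic Hom space in rank $(a,a)$ also vanishes over
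$$\widehat H/\epsilon^N\widehat H\cong H_F(C,ND,\Omega)$$
for every $N\ge1$; this isomorphism is [GLS, Proposition 4.1(d)]. So Proposition 6.1 applies to all these algebras. Replacing $D$ by $ND$ does not change the condition $\theta_a(U)=0$.

The assertions about $M$ are first-order conditions on its coordinates, so they define a constructible subset of $\operatorname{Rep}_a$ over $\mathbb Q$. It therefore suffices to take $F=\mathbb C$ and to verify them at one point whose coordinates are algebraically independent over $\mathbb Q$.

Fix $\Phi$ from Lemma 4.4 for the weight $\theta_a$, using Lemma 3.1(2). Choose $x\in\operatorname{Rep}_a(R)$ so that all coefficients of its coordinates are algebraically independent over a sufficiently large countable subfield of $\mathbb C$. Let $\widehat M$ be the corresponding lattice, let $M$ be its reduction, and put $E=\operatorname{End}_{\widehat H}(\widehat M)$. Then:

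- **(i)** $M$ is indecomposable, its orbit has maximal dimension, and $\Phi(x)$ is a unit.
- **(ii)** $E\otimes_R\overline K\cong\overline K^{\,m}$.
- **(iii)** For each $N$, the module $\widehat M/\epsilon^N\widehat M$ has finitely many submodules $U$ with $\theta_a(U)=0$.

Indeed, each of these countably many conditions holds on a nonempty open subset of some $\operatorname{Rep}_a(R/\epsilon^N)$. For (ii), Lemma 3.1(1) shows that it is enough for one nonzero polynomial over $R$ not to vanish at $x$, and this can be ensured modulo a large power of $\epsilon$.

**Step 1: $E$ is a discrete valuation ring.**

By (ii), $E$ is commutative, reduced and free of rank $m$ over $R$. Its normalization $E'$ is a product of discrete valuation rings, and $\epsilon^NE'\subseteq E$ for some $N$.

Let $z\in E'$. For all but finitely many $\lambda\in F$, the element $\lambda+z$ is a unit of $E'$. For these $\lambda$, the lattice
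$$L_\lambda=\epsilon^N(\lambda+z)\widehat M$$
lies between $\epsilon^{2N}\widehat M$ and $\widehat M$. A unit of $E'$ has unit determinant at every vertex. So by (2), $\widehat M/L_\lambda$ has the same dimension vector as $\widehat M/\epsilon^N\widehat M$, and $\theta_a$ vanishes on it.

By (iii), $L_\lambda=L_\mu$ for some $\lambda\ne\mu$. Then $(\lambda+z)/(\mu+z)\in E$, and hence $(\mu+z)^{-1}\in E$. Since $\mu+z$ is integral over $R$, it is a polynomial over $R$ in its inverse. Thus $z\in E$.

We have shown that $E=E'$. It has only one factor because $M$ is indecomposable.

**Step 2: $\dim\operatorname{End}_H(M)=m$.**

Suppose not. Then the rank of $d_{x,x}$ drops modulo $\epsilon$. Let $\xi$ be the universal point of the representation space. Take the Smith normal form of $d_{\xi,\xi}$ over the discrete valuation ring $\mathbb Q[\epsilon,\xi]_{(\epsilon)}$, and clear denominators. Since $x\bmod\epsilon$ is generic over $\mathbb Q$, we obtain polynomial maps $\gamma$ and $v$ and an integer $s\ge1$ such that
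$$d_{\xi,\xi}\gamma(\xi)=\epsilon^sv(\xi),\qquad (v(x)\bmod\epsilon)\notin\operatorname{im}d_{M,M}.\tag{6}$$

Because $\mathbb Q\subseteq R$, the formal differential equation
$$y'(\lambda)=v(y(\lambda)),\qquad y(0)=x$$
has a solution $y\in\operatorname{Rep}_a(R[[\lambda]])$. Let $g\in G_a(K[[\lambda]])$ solve
$$g'=-\epsilon^{-s}\gamma(y)g,\qquad g(0)=1.$$
Both $y$ and $g\cdot x$ solve the linear equation $z'=\epsilon^{-s}d_{z,z}\gamma(y)$ with $z(0)=x$. Hence $y=g\cdot x$.

So $x$ and $y$ are isomorphic over $K((\lambda))$. Isomorphisms form an open subset of a linear space defined over the infinite subfield $\operatorname{Frac}R[[\lambda]]$. Thus they are already isomorphic over that subfield.

Let $F'$ be an algebraic closure of $F((\lambda))$, and put $R'=F'[[\epsilon]]$. This ring contains $R[[\lambda]]=F[[\epsilon,\lambda]]$. So $x$ and $y$ are isomorphic over $F'((\epsilon))$. After multiplying an isomorphism by a power of $\epsilon$, we can identify the $R'$-lattice defined by $y$ with a submodule $L$ of $\widehat M'=\widehat M\otimes_RR'$. It contains $\epsilon^N\widehat M'$ for some $N$.

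Both $\Phi(x)$ and $\Phi(y)$ are units of $R'$. By (2) and (3), $\theta_a(\widehat M'/L)=0$. Thus $L/\epsilon^N\widehat M'$ is an $F'$-point of the finite $F$-variety of submodules in (iii), and so it is defined over $F$. Consequently $y\bmod\epsilon$ is isomorphic over $F'$ to a module defined over $F$.

This says that the generic point of the formal arc
$$y\bmod\epsilon:\ \operatorname{Spec}F[[\lambda]]\to\operatorname{Rep}_a$$
lies in the orbit $O$ of an $F$-point. Its closed point $M$ lies in $\overline O$. Since the orbit of $M$ has maximal dimension, $M\in O$. The whole arc therefore lies in the orbit of $M$, so its tangent vector $v(x)\bmod\epsilon$ lies in $\operatorname{im}d_{M,M}$. This contradicts (6).

**Step 3: conclusion.**

By Step 2, the rank of $d_{x,x}$ does not drop modulo $\epsilon$. Hence $\operatorname{Ext}^1_{\widehat H}(\widehat M,\widehat M)$ is torsion-free over $R$, and $\operatorname{End}_H(M)=E/\epsilon E$.

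Let $\eta$ be a uniformizer of $E$. The residue field of $E$ is $F$ and its rank over $R$ is $m$. So $\epsilon E=\eta^mE$ and
$$\operatorname{End}_H(M)\cong F[\eta]/(\eta^m).$$
Each $\widehat M_i$ is torsion-free over $E$, hence free of rank $c_ia_i/m$. Therefore $M$ is free over its endomorphism ring, and $X=M/\eta M$ has dimension vector $Da/m$.

Finally, apply $\operatorname{Hom}_{\widehat H}(\widehat M,-)$ to
$$0\to\widehat M\xrightarrow{\ \eta\ }\widehat M\to X\to0 .$$
Since $\eta$ acts injectively on $\operatorname{Ext}^1_{\widehat H}(\widehat M,\widehat M)$, we get $\operatorname{Hom}_{\widehat H}(\widehat M,X)=E/\eta E=F$. The space $\operatorname{End}_H(X)$ embeds in this Hom space, so $X$ is a brick. ∎
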